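# On the optimality of the sample mean under non-quadratic loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,\dots,X_n$ be a sample from $F(x-\mu)$ and put
$$\bar X=\frac1n\sum_{j=1}^nX_j,\qquad Y=(X_1-\bar X,\dots,X_n-\bar X).$$
By a theorem of Kagan, Linnik and Rao, for $n\ge3$ the mean $\bar X$ is an admissible estimator of $\mu$ under quadratic loss only if $F$ is normal. We prove that no other power loss has this property. For every $p\ge1$, $p\neq2$, there is a non-normal, symmetric, analytic density under which the mean of three observations is admissible and best equivariant for the loss $|\delta-\mu|^p$. For $p=1$, the sign of $\bar X-\mu$ is then independent of $Y$. For polynomial losses of degree $d$ the characterization holds when $n>d$, and we show that this bound is sharp.

## 1. Introduction

Let $\varepsilon_1,\dots,\varepsilon_n$, $n\ge3$, be independent with known distribution $F$, and suppose that $X_j=\mu+\varepsilon_j$ is observed. An estimator $\delta$ of $\mu$ has risk $\mathrm E_\mu W(\delta-\mu)$, where $W$ is a given loss function. The equivariant estimators are those of the form $\bar X+a(Y)$. Their risks are constant, so $\bar X$ can be admissible only if it is best equivariant.

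For $W(u)=u^2$ and finite variance, Kagan, Linnik and Rao [3] showed that $\bar X$ is admissible only if $F$ is normal. Their theorem covers every $n\ge3$ and makes no assumption on the shape of $F$. Its extension to other losses has been studied since 1969; see [12], [7], [5], [8], [11] and Chapter 7 of [4]. For the absolute error, Kagan and Zinger [5] obtained the same conclusion for $n\ge6$ and continuously differentiable unimodal densities.

This paper asks whether such restrictions are needed. Does the theorem of [3] hold, as it stands, for the absolute error? Does it hold for any power $|u|^p$ other than the square? How large must the sample be when the loss is a polynomial?

## 2. Summary

The first two questions have negative answers. Theorem 3.1 reduces the admissibility of $\bar X$ to finitely many equations when the density is a normal density multiplied by a theta function.

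For $p>2$ there is a single equation, and Theorem 4.1 gives non-normal log-concave solutions for $n=3$ and $n=4$. The main result is Theorem 5.1, which treats $1\le p<2$ and $n=3$. It uses a theta function of two variables and solves four equations by means of small divisors. Corollary 5.1 extends the conclusion to losses such as Huber's.

Section 6 answers the third question. A polynomial loss of degree $d$ forces normality when $n>d$ (Theorem 6.1), and need not do so when $n\le d$ (Theorem 6.2). In particular, the quartic loss characterizes the normal law exactly when $n\ge5$. Nothing is claimed here for $1\le p<2$ and $n\ge4$.

**Remark.** Barnes, Dytso, Liu and Poor [1] ask which priors give a linear Bayes estimator under Gaussian noise and $L^p$ loss. They find non-Gaussian priors for $p>2$ and none for $1\le p\le2$. Section 4 rests on the same phenomenon as their examples, namely a real zero of a Fourier transform. Theorem 5.1 shows that the present problem behaves differently below $p=2$.

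Positive results for polynomial losses go back to Klebanov [7, 8]. I did not have access to the full texts of [5, 7, 8, 11, 12], and the hypotheses of [5] are quoted from memory. Theorem 6.1 may therefore overlap with Klebanov's results. It is proved here in full, and the claim of novelty concerns Theorems 4.1, 5.1 and 6.2.

## 3. Reducing admissibility to finitely many equations

In Sections 3–5, the loss $W\not\equiv0$ is even, convex and of polynomial growth, with $W(0)=0$. We write $w=W'$, and $\varphi$ denotes the standard normal density.

If $F$ has density $f$, then given $Y=y$, the error $\bar X-\mu$ has density proportional to $\prod_jf(u+y_j)$. The condition for optimality is therefore
$$\int w(u)\prod_{j=1}^nf(u+y_j)\,du=0\qquad\text{whenever }y_1+\dots+y_n=0.\tag{1}$$
This is a continuum of equations. The classical product formula for theta functions (see [10]) turns it into a finite system.

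**Definition 3.1.** For a positive definite quadratic form $Q$ on $\mathbb R^g$ and $v\in\mathbb R^g\setminus\{0\}$, put
$$\Theta(x)=\sum_{\lambda\in\mathbb Z^g}e^{-nQ(\lambda)}e^{i\langle\lambda,v\rangle x},\qquad f_{Q,v}=\frac{\varphi\,\Theta}{\int\varphi\,\Theta}.$$
For $t\in\mathbb R$ and $r\in\mathbb Z^g$, put
$$D(t)=\int w(u)\sin(tu)\,e^{-nu^2/2}\,du,\qquad S_r(Q,v)=\sum_{\lambda\in r+n\mathbb Z^g}e^{-Q(\lambda)}D(\langle\lambda,v\rangle).$$

The function $D$ is odd, continuous and bounded. Hence $S_{-r}=-S_r$, and $S_r=0$ whenever $2r\in n\mathbb Z^g$. Note also that
$$\sup_x|\Theta(x)-1|\le\sum_{\lambda\ne0}e^{-nQ(\lambda)}.\tag{2}$$

**Lemma 3.1.** *The function $f_{Q,v}$ is an even, real-analytic, non-normal density, and $f_{Q,v}/\varphi$ lies between two positive constants.*

**Lemma 3.2.** *If $S_r(Q,v)=0$ for all $r$, then $f_{Q,v}$ satisfies (1).*

**Lemma 3.3.** *Let $f$ be a density satisfying (1), with $f/\varphi$ between two positive constants. An estimator whose risk is at most that of $\bar X$ for every $\mu$ then equals $\bar X$ almost everywhere.*

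Together, these lemmas give the following result.

**Theorem 3.1.** *Suppose that $S_r(Q,v)=0$ for one $r$ from each pair of classes $\pm r$ modulo $n$ with $2r\notin n\mathbb Z^g$. Then, under the non-normal density $f_{Q,v}$, the sample mean is admissible and is the unique best equivariant estimator.*

*Proof of Lemma 3.1.* The series for $\Theta$ is even and converges locally uniformly on $\mathbb C$. By Poisson summation, the periodic function
$$z\mapsto\sum_\lambda e^{-nQ(\lambda)}e^{i\langle\lambda,z\rangle}$$
is a sum of translates of a Gaussian on $\mathbb R^g$. It therefore lies between two positive constants, and so does $\Theta$.

If $f_{Q,v}$ were normal, $\log\Theta$ would be a bounded polynomial and hence constant. However, $\Theta(x)<\Theta(0)$ as soon as $\langle\lambda,v\rangle x\notin2\pi\mathbb Z$ for some $\lambda$. ∎

*Proof of Lemma 3.2.* When $\sum y_j=0$, the product $\prod_j\varphi(u+y_j)$ is a constant multiple of $e^{-nu^2/2}$. Expand the $n$ theta factors and use the oddness of $w$. The integral in (1) becomes a constant multiple of the absolutely convergent series
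$$\sum_{\lambda_1,\dots,\lambda_n\in\mathbb Z^g}\exp\Big(-n\sum_jQ(\lambda_j)+i\sum_j\langle\lambda_j,v\rangle y_j\Big)D(\langle s,v\rangle),\qquad s=\sum_j\lambda_j.$$
Group the terms into orbits under the simultaneous shifts $\lambda_j\mapsto\lambda_j+m$, $m\in\mathbb Z^g$. Along an orbit, the phase is constant because $\sum y_j=0$, and $s$ runs once through a class $r+n\mathbb Z^g$. Moreover,
$$n\sum_jQ(\lambda_j)=Q(s)+\sum_{j<k}Q(\lambda_j-\lambda_k),$$
and the last sum is constant along the orbit. Each orbit thus contributes a multiple of some $S_r(Q,v)$. ∎

*Proof of Lemma 3.3.* We use Blyth's method [2]. Let $\pi_y$ be the conditional density of $\bar X-\mu$ given $Y=y$. The ratio $\pi_y(u)/e^{-nu^2/2}$ lies between two positive constants which do not depend on $y$. Put
$$\Delta(u,a)=W(u+a)-W(u)-aw(u)\ge0,\qquad m(a)=\min(a^2,|a|).$$

Choose $K>1$ with $w(K-1)>0$. The function $a\mapsto\int_{-K}^K\Delta(u,a)\,du$ is even and convex, and it vanishes at $0$. For $0\le a\le1$ its derivative is
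$$W(K+a)-W(K-a)\ge2a\,w(K-1).$$
The function is therefore at least a positive multiple of $m(a)$, for all $a$.

Let $\rho(z)=e^{-|z|/R}$ with $R\ge1$. Then
$$|\rho(z-u)-\rho(z)|\le\rho(z)e^{|u|}/R,$$
and $\rho(z-u)\ge e^{-K}\rho(z)$ for $|u|\le K$. Since $\int w\pi_y=0$ by (1), we obtain, for all $z,y,a$ and all large $R$,
$$\int\big(W(u+a)-W(u)\big)\pi_y(u)\rho(z-u)\,du\ \ge\ \rho(z)\Big(c\,m(a)-\frac{C|a|}R\Big)\ \ge\ \rho(z)\Big(\frac c2\,m(a)-\frac{C'}{R^2}\Big),$$
with positive constants $c,C,C'$.

Now let $\delta=\bar X+a(\bar X,Y)$ have risk at most that of $\bar X$. Integrate the difference of the risks against $\rho(\mu)\,d\mu$, and substitute $z=\mu+u$. As $\int\rho=2R$, this gives
$$\frac c2\iint m(a(z,y))\,\rho(z)\,dz\,\mathrm P(Y\in dy)\le\frac{2C'}R.$$
Letting $R\to\infty$, monotone convergence shows that $a=0$ almost everywhere. ∎

## 4. Powers above two

For $g=1$ and $n\in\{3,4\}$, Theorem 3.1 leaves the single equation $S_1=0$. It can be solved whenever $D$ changes sign on the positive axis.

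**Theorem 4.1.** *Let $p>2$, $n\in\{3,4\}$ and $\epsilon>0$. There is a non-normal, even, real-analytic, log-concave density $f$ with $|f/\varphi-1|<\epsilon$, under which $\bar X$ is admissible and best equivariant for the loss $|u|^p$.*

*Proof.* We have $D'(0)>0$, so $D(t_1)>0$ for some $t_1>0$. On the other hand,
$$\int_0^\infty tD(t)e^{-\eta t^2}dt=\frac{\sqrt\pi}{4\eta^{3/2}}\int p|u|^pe^{-nu^2/2}e^{-u^2/(4\eta)}\,du=O\big(\eta^{(p-2)/2}\big),$$
which tends to $0$ as $\eta\downarrow0$. If $D$ were non-negative on $(0,\infty)$, monotone convergence would force $D\equiv0$. Hence $D(t_2)<0$ for some $t_2>0$.

Take $Q(\lambda)=N\lambda^2$. Since $1$ is the unique shortest element of $1+n\mathbb Z$, we have $e^NS_1(Q,v)\to D(v)$ uniformly in $v$ as $N\to\infty$. For large $N$ there is thus a $v$ between $t_1$ and $t_2$ with $S_1(Q,v)=0$, and Theorem 3.1 applies.

As $N\to\infty$, these $v$ remain bounded. Hence $\Theta\to1$ and $\Theta',\Theta''\to0$ uniformly. This gives the bound on $f/\varphi$ and the log-concavity. ∎

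## 5. Powers below two

In this section $n=3$ and, except in Corollary 5.1, $W(u)=|u|^p$ with $1\le p<2$.

**Theorem 5.1.** *Let $1\le p<2$ and $\epsilon>0$. There is a non-normal, even, real-analytic density $f$ with $|f/\varphi-1|<\epsilon$, under which the mean of three observations is admissible and best equivariant for the loss $|u|^p$. For $p=1$, it satisfies $\mathrm P_\mu(\bar X>\mu\mid Y)=1/2$.*

**Corollary 5.1.** *Let $W$ be a loss as in Section 3. Suppose that there are $p\ge1$, $p\ne2$, and positive numbers $c_m,s_m$ such that*
$$c_mw(s_mu)\to\operatorname{sign}(u)|u|^{p-1}\quad\text{in }L^1(\varphi(u)\,du).$$
*Then the mean of three observations is admissible for $W$ under some non-normal density. This applies, with $p=1$, to Huber's loss and to $\log\cosh u$.*

The function $D$ now has no positive zero, and we take $g=2$. Up to sign, the non-zero classes modulo $3$ are represented by
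$$r_1=(1,0),\qquad r_2=(0,1),\qquad r_3=(1,1),\qquad r_4=(1,-1).$$
There are thus four equations in the five parameters of $(Q,v)$.

For large $v$, the terms of $S_r$ are governed by the singular function $\psi$ below. A lattice vector nearly orthogonal to $v$ makes a large contribution to its own class and none to the other three. This lets us solve the equations one at a time.

Put $\psi(t)=\operatorname{sign}(t)|t|^{-p}$ for $t\ne0$, and $\psi(0)=0$. Let $\mathcal B$ be the set of irrationals in $(0,1)$ with bounded partial quotients. For $\lambda=(k,l)$ and real $\alpha$, define
$$\ell_\alpha(\lambda)=k\alpha-l,\qquad\kappa_\alpha(Q)=Q(1,\alpha),\qquad G_j(Q,\alpha)=\sum_{\lambda\in r_j+3\mathbb Z^2}e^{-Q(\lambda)}\psi(\ell_\alpha(\lambda)).$$
If $\alpha$ is rational or belongs to $\mathcal B$, the non-zero values of $|\ell_\alpha(\lambda)|$ are at least a constant multiple of $1/|\lambda|$. In these cases $G_j(\cdot,\alpha)$ is smooth on the three-dimensional cone of positive definite forms. Differentials, and convergence in $C^1$, refer to the variable $Q$. Convergence is locally uniform on this cone.

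**Lemma 5.1.** *We have $D(t)>0$ for $t>0$, and $t^pD(t)$ tends to a limit $C_p\in(0,\infty)$ as $t\to\infty$.*

**Lemma 5.2.** *Let $\alpha\in\mathcal B$, $r\in\mathbb Z^2\setminus3\mathbb Z^2$ and $b>0$. There are numbers $\alpha_m\in\mathcal B$ and primitive vectors $\lambda_m=(k_m,l_m)\in r+3\mathbb Z^2$ with the following properties, where $\beta_m=l_m/k_m$:*

(i) *$|k_m|\to\infty$, $\alpha_m\to\alpha$ and $\beta_m\to\alpha$;*

(ii) *$\ell_{\alpha_m}(\lambda_m)>0$ and $k_m^{-2}\log\ell_{\alpha_m}(\lambda_m)\to-b$;*

(iii) *for $j=1,\dots,4$, and for both $\gamma_m=\alpha_m$ and $\gamma_m=\beta_m$,*
$$\sum_{\lambda\in(r_j+3\mathbb Z^2)\setminus\mathbb Z\lambda_m}e^{-Q(\lambda)}\psi(\ell_{\gamma_m}(\lambda))\longrightarrow G_j(Q,\alpha)\quad\text{in }C^1.$$

**Lemma 5.3.** *For every sufficiently large $N$ there are $\alpha\in\mathcal B$ and a form $Q$ with the following properties: $Q(\lambda)>\frac N2|\lambda|^2$ for all real $\lambda\ne0$, the functions $G_1,G_2,G_3$ vanish at $(Q,\alpha)$, and their differentials there are linearly independent.*

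We shall use the following consequence of the inverse function theorem.

**(S)** *Suppose that $\Phi_m\to\Phi$ in $C^1$ near $Q^*$, that $\Phi(Q^*)=0$, and that $d\Phi(Q^*)$ is surjective. Then, for large $m$, the map $\Phi_m$ has a zero $Q_m$, with $Q_m\to Q^*$.*

*Proof of Lemma 5.1.* There is a constant $c>0$ such that
$$D(t)=c\,t\int_0^1s^{(p-1)/2}(1-s)^{-p/2}e^{-st^2/6}\,ds.$$
Indeed, up to positive factors independent of $j$, the coefficient of $t^{2j+1}$ on each side is
$$\frac{(-1/6)^j\,\Gamma\big(j+\frac{p+1}2\big)}{j!\,\Gamma\big(j+\frac32\big)}.$$
Positivity is immediate. The limit follows from the substitution $x=st^2$ on $s\le1/2$, since the rest of the integral is exponentially small. ∎

*Proof of Lemma 5.2.* We use standard facts on continued fractions [6]. Let $\gamma=[0;a_1,a_2,\dots]$ have convergents $z_i/q_i$, and put $\nu_i=(-1)^i(q_i,z_i)$. Consecutive vectors $\nu_{i-1},\nu_i$ form a basis of $\mathbb Z^2$, and
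$$\nu_{i+1}=\nu_{i-1}-a_{i+1}\nu_i,\qquad\frac1{(a_{i+1}+2)q_i}<\ell_\gamma(\nu_i)<\frac1{a_{i+1}q_i}.\tag{3}$$

Let $A\ge3$ bound the partial quotients of $\alpha$, and keep the first $m$ of them. Let $x,y$ be the last two vectors $\nu_i$ obtained. Appending $a,a'\in\{1,2,3\}$ produces the vector
$$-a'x+(1+aa')y.$$
Modulo $3$, this takes every value not parallel to $y$. If $r$ is parallel to $y$ modulo $3$, we first append the partial quotient $1$, after which the last vector is not parallel to $r$.

After at most three steps we therefore reach a vector $\nu_J\equiv r\pmod3$, and we put $\lambda_m=\nu_J$. Define $\alpha_m$ by continuing with $a_{J+1}=M=\lceil\exp(bk_m^2)\rceil$, and with $a_i=1$ for $i>J+1$. Then (i) is clear, and (ii) follows from (3).

We claim that
$$|\ell_{\gamma_m}(\lambda)|\ge\frac1{(A+2)|\lambda|}\qquad\text{for }\lambda\in\mathbb Z^2\setminus\mathbb Z\lambda_m.\tag{4}$$
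First let $\gamma_m=\alpha_m$ and $\lambda=(k,l)$. The claim is clear if $k=0$ or $|\ell_{\alpha_m}(\lambda)|\ge1/(2|k|)$. Otherwise, Legendre's theorem shows that $\lambda$ is a multiple of some $\nu_i$. Here $i\ne J$, so $a_{i+1}\le A$, and (3) gives (4). This argument is valid for every value of $M$. Letting $M\to\infty$ with $m$ fixed gives (4) for $\beta_m$.

By (4), the terms in (iii) and their differentials are bounded by a constant multiple of $|\lambda|^{p+2}e^{-Q(\lambda)}$. Each fixed $\lambda\ne0$ lies outside $\mathbb Z\lambda_m$ for large $m$, and $\ell_\alpha(\lambda)\neq0$. Dominated convergence now gives (iii). ∎

*Proof of Lemma 5.3.* For $0\le j\le3$, say that a pair $(Q,\alpha)$ is *of type $j$* if $\alpha\in\mathcal B$, if $Q(\lambda)>\frac N2|\lambda|^2$ for all real $\lambda\ne0$, and if at this pair

* $G_i=0$ for $i\le j$, and $G_i\ne0$ for $j<i\le3$;
* $dG_1,dG_2,d\kappa_\alpha$ are linearly independent.

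Fix $\alpha\in\mathcal B$ and take $Q(\lambda)=N|\lambda|^2$. Each of $r_1,r_2,r_3$ is the unique shortest vector in its class. Hence, as $N\to\infty$,
$$e^{N|r_i|^2}G_i\to\psi(\ell_\alpha(r_i))\ne0\qquad(i\le3),$$
and $e^{N|r_i|^2}dG_i$ tends to a non-zero multiple of the functional $Q\mapsto Q(r_i)$. The functionals $Q(1,0)$, $Q(0,1)$ and $Q(1,\alpha)$ are linearly independent. The pair is therefore of type $0$ when $N$ is large.

Now let $1\le j\le3$, and let $(Q^*,\alpha)$ be of type $j-1$. We construct a pair of type $j$. Apply Lemma 5.2 with
$$\sigma=-\operatorname{sign}G_j(Q^*,\alpha),\qquad r=\sigma r_j,\qquad b=\kappa_\alpha(Q^*)/p,$$
and write $\ell_m=\ell_{\alpha_m}(\lambda_m)$.

The multiples of $\lambda_m$ lie in the classes $0$ and $\pm r_j$. By (iii), we thus have $G_i(\cdot,\alpha_m)\to G_i(\cdot,\alpha)$ in $C^1$ for $i\ne j$. For the remaining index,
$$G_j(\cdot,\alpha_m)=B_m+T_m,$$
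where $B_m\to G_j(\cdot,\alpha)$ in $C^1$, and $T_m$ collects the terms $\lambda=h\sigma\lambda_m$ with $h\equiv1\pmod3$. Explicitly,
$$\sigma T_m(Q)=\ell_m^{-p}\sum_{h\in1+3\mathbb Z}\psi(h)e^{-h^2Q(\lambda_m)}=\ell_m^{-p}\exp\big(-k_m^2\kappa_{\beta_m}(Q)\big)\,(1+o(1)),\tag{5}$$
with the error tending to $0$ in $C^1$.

In a fixed neighbourhood of $Q^*$, and for large $m$, both $\sigma T_m$ and $-\sigma B_m$ are positive, the latter being bounded away from $0$. There the equation $G_j(\cdot,\alpha_m)=0$ is equivalent to
$$H_m:=k_m^{-2}\big(\log(\sigma T_m)-\log(-\sigma B_m)\big)=0.$$
By (5), (ii) and the choice of $b$, we have $H_m\to\kappa_\alpha(Q^*)-\kappa_\alpha$ in $C^1$.

The limiting system
$$G_1=\dots=G_{j-1}=\kappa_\alpha(Q^*)-\kappa_\alpha=0$$
holds at $Q^*$, and its differentials there are independent. By (S), there are forms $Q_m\to Q^*$ such that $G_1,\dots,G_j$ vanish at $(Q_m,\alpha_m)$. For large $m$, the functions $G_i$ with $j<i\le3$ remain non-zero at this pair.

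It remains to examine the differentials. At $Q_m$ we have $T_m=-B_m$. Also, $k_m^2|\alpha_m-\beta_m|=|k_m|\ell_m\to0$. Differentiating (5) therefore gives
$$dG_j(Q_m,\alpha_m)=dG_j(Q^*,\alpha)+k_m^2B_m(Q_m)\,d\kappa_{\alpha_m}+o(1).\tag{6}$$
Multiples of $d\kappa_{\alpha_m}$ do not affect $\det(dG_1,dG_2,d\kappa_{\alpha_m})$. This determinant thus converges to its non-zero value at $(Q^*,\alpha)$. Hence $(Q_m,\alpha_m)$ is of type $j$ for large $m$.

Finally, when $j=3$, formula (6) also yields
$$k_m^{-2}\det(dG_1,dG_2,dG_3)\big|_{(Q_m,\alpha_m)}\longrightarrow\big[G_3\cdot\det(dG_1,dG_2,d\kappa_\alpha)\big]_{(Q^*,\alpha)}\ne0.$$
The pair $(Q_m,\alpha_m)$ then has all the required properties for large $m$. ∎

*Proof of Theorem 5.1.* Take $(Q^*,\alpha)$ from Lemma 5.3, and apply Lemma 5.2 with $r=r_4$ and $b=1$. The classes of $r_1,r_2,r_3$ contain no multiple of $\lambda_m$. Hence $G_i(\cdot,\beta_m)\to G_i(\cdot,\alpha)$ in $C^1$ for $i\le3$.

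By (S), for large $m$ the functions $G_i(\cdot,\beta_m)$, $i\le3$, have a common zero $Q^\circ$ close to $Q^*$, and their differentials at $Q^\circ$ are independent. Put
$$e(Q,t)=\sum_{h\in1+3\mathbb Z}e^{-h^2Q(\lambda_m)}D(ht),$$
which is odd in $t$. Since $D(1)>0$ and $Q^\circ(\lambda_m)\to\infty$, we have $e(Q^\circ,1)>0$ for large $m$. Fix such an $m$, and write $\beta=\beta_m$.

Use $x_i=G_i(Q,\beta)$, $i\le3$, as local coordinates near $Q^\circ$. Choose a small cube $\mathcal K=\{\max_i|x_i|\le\eta\}$ on which $e(Q,1)>0$ and $Q(\lambda)\ge\frac N2|\lambda|^2$. For $\Lambda\ge1$ and $|t|\le1$, define $v=v(\Lambda,t)\neq0$ by
$$\langle\lambda,v\rangle=\Lambda\,\ell_\beta(\lambda)+t\,k/k_m,\qquad\lambda=(k,l).$$
In particular, $\langle h\lambda_m,v\rangle=ht$.

Let $\lambda\notin\mathbb Z\lambda_m$, so that $|\ell_\beta(\lambda)|\ge1/|k_m|$. By Lemma 5.1,
$$\Lambda^pD(\langle\lambda,v\rangle)\to C_p\,\psi(\ell_\beta(\lambda))\qquad(\Lambda\to\infty),$$
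uniformly in $t$. To dominate these terms, distinguish two cases.

* If $|\lambda|\le\Lambda/2$, then $|\langle\lambda,v\rangle|\ge\Lambda/(2|k_m|)$. By Lemma 5.1, $\Lambda^p|D(\langle\lambda,v\rangle)|$ is then bounded by a constant.
* If $|\lambda|>\Lambda/2$, then $\Lambda^p|D(\langle\lambda,v\rangle)|\le(2|\lambda|)^p\sup|D|$.

Dominated convergence now shows that, uniformly on $\mathcal K\times[-1,1]$,
$$C_p^{-1}\Lambda^pS_{r_i}(Q,v)\to x_i\quad(i\le3),\qquad S_{r_4}(Q,v)\to e(Q,t).$$

Fix a large $\Lambda$. For $i\le3$, the function $S_{r_i}$ is positive on the face $x_i=\eta$ of the box $\mathcal K\times[-1,1]$ and negative on the face $x_i=-\eta$. Likewise, $S_{r_4}$ is positive on $t=1$ and negative on $t=-1$. The Poincaré–Miranda theorem [9] states that continuous functions with this sign pattern have a common zero in the box.

Theorem 3.1 applies at this zero. By (2), we have $|f_{Q,v}/\varphi-1|<\epsilon$ provided that $N$ was chosen large enough. For $p=1$, the last assertion of the theorem is (1). ∎

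*Proof of Corollary 5.1.* The proofs of Theorems 4.1 and 5.1 both obtain a zero from strict sign conditions on finitely many sums $S_r$, on the boundary of a fixed compact interval or box. These conditions persist under uniformly small changes of $D$.

After multiplication by positive constants, the functions $D$ belonging to the losses $W(s_m\,\cdot)$ converge uniformly to the one belonging to $|u|^p$. For large $m$, some $f_{Q,v}$ therefore makes $\bar X$ admissible for $W(s_m\,\cdot)$. The density $s_m^{-1}f_{Q,v}(\cdot/s_m)$ does the same for $W$. ∎

## 6. Polynomial losses and the sample size

For $d=2$, the first theorem below is that of [3]. The second shows that every sample size is too small for some convex polynomial loss.

**Theorem 6.1.** *Let $W$ be a polynomial of degree $d\ge2$, let $n>d$, and suppose that $\mathrm E|\varepsilon_1|^d<\infty$. If $\bar X$ is best equivariant, then $F$ is normal, possibly degenerate.*

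**Theorem 6.2.** *Let $d\ge4$ be even and $3\le n\le d$. There are an even, strictly convex polynomial $W$ of degree $d$ and a non-normal log-concave density under which $\bar X$ is admissible for $W$.*

*Proof of Theorem 6.1.* Put $m=d-1$ and $k=n-1$, so that $k>m\ge1$. Let $\chi\in C^m(\mathbb R)$ be the characteristic function of $F$. Optimality gives $\mathrm E_0[w(\bar X)\mid Y]=0$, and hence
$$w\big(-\tfrac in\partial_t\big)\prod_{j=1}^n\chi(t+\xi_j)\Big|_{t=0}=0\qquad\text{whenever }\sum_j\xi_j=0.$$
Take $\xi=(s+\eta_1,\dots,s+\eta_k,-ks)$ with $\sum\eta_j=0$. By Leibniz's rule, each function $h_\eta(s)=\prod_{j\le k}\chi(s+\eta_j)$ satisfies
$$\sum_{a+b\le m}c_{ab}\,\chi^{(a)}(-ks)\,h^{(b)}(s)=0,\tag{7}$$
with constants $c_{ab}$ such that $c_{m0}=c_{0m}\ne0$.

Choose an interval $J=(-\tau,\tau)$ on which $\chi\ne0$ and $|\arg\chi|<\pi/(2n)$, and put $I_0=J/k$.

We first show that $\chi$ is smooth on $J$. Let $h=\int h_\eta\,\omega(\eta)\,d\eta$, where $\omega$ is a smooth probability density on $\{\sum\eta_j=0\}$ supported in $\{\max|\eta_j|<\tau/2\}$. Then $h$ satisfies (7), and $\operatorname{Re}h>0$ on $I_0$.

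Suppose that $\chi\in C^r(J)$ for some $r\ge m$. On $I_0$, the function $h^{(r)}$ is a sum of integrals of products of derivatives of $\chi$. A term in which every factor is differentiated fewer than $r$ times is of class $C^1$. In a term containing, say, $\chi^{(r)}(s+\eta_1)$, the other factors are not differentiated. The substitution $(\eta_1,\eta_2)\mapsto(\eta_1-s,\eta_2+s)$ removes $s$ from the first factor, so this term is also $C^1$.

Thus $h\in C^{r+1}(I_0)$. Solving (7) for $\chi^{(m)}(-ks)$ gives $\chi\in C^{r+1}(J)$. By induction, $\chi\in C^\infty(J)$.

Put $u=(\log\chi)''$. If $u$ is constant on $I_0$, then $F$ has the moments of a normal law and we are done. Otherwise, choose an interval $I\subset I_0$ on which $u'\ne0$. No non-zero polynomial in $u$ vanishes identically on a subinterval of $I$.

For $l\ge1$, let $V_l$ be the complex span of the functions
$$s\mapsto\chi(s)^{-l}\prod_{j\le l}\chi(s+\eta_j),\qquad s\in I,\quad\sum_j\eta_j=0.$$
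Then $1\in V_l$ and $V_lV_{l'}\subset V_{l+l'}$. As an equation for $h$, (7) is linear of order $m$, with continuous coefficients and a leading coefficient that does not vanish on $I$. Consequently,
$$\dim V_l\le\dim V_k\le m<k\qquad(l\le k).$$
Being finite-dimensional, these spaces contain the derivatives of their generators with respect to $\eta$ at $\eta=0$.

Taking $\eta=(a,-a)$, we find that $V_2$ contains every coefficient $b_j$ of the formal series
$$\exp\Big(\sum_{i\ge1}\frac{2a^{2i}}{(2i)!}\,u^{(2i-2)}\Big)=\sum_{j\ge0}b_ja^{2j}.$$
In particular, $u=b_1\in V_2$. If $k\ge3$, the choice $\eta=(2a,-a,-a)$ gives $u'\in V_3$.

The space $V_k$ therefore contains the $k$ functions
$$u^i\quad(0\le2i\le k),\qquad u^iu'\quad(0\le2i\le k-3),$$
which must be linearly dependent. For $k=2$ this is already a contradiction. For $k\ge3$, it gives $u'=R(u)$ on a subinterval of $I$, with $R$ a non-zero rational function.

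On that subinterval, $u^{(i)}=R_i(u)$, where $R_0(z)=z$ and $R_{i+1}=RR_i'$. Hence $b_j=P_j(u)$, where $P_j$ is a linear combination, with positive coefficients, of the products
$$R_{2i_1-2}\cdots R_{2i_l-2},\qquad i_1+\dots+i_l=j.$$
For $j\ge2$, there are three cases.

* If $R$ has a finite pole of order $e$, then $R_i$ has a pole there of order $i(e+1)-1$ for $i\ge1$. The term with $l=1$ dominates, so $P_j$ has a pole of order $(2j-2)(e+1)-1$.
* If $R$ is a polynomial of degree $e\ge2$, then a product of $l$ factors has degree $l+(2j-2l)(e-1)$. Again $l=1$ dominates, and $\deg P_j=1+(2j-2)(e-1)$.
* If $R$ is a polynomial of degree at most $1$, then the term with $l=j$ dominates, and $\deg P_j=j$.

In each case the $P_j$ span an infinite-dimensional space, and so do the $b_j$. This contradicts $\dim V_2<\infty$. ∎

*Proof of Theorem 6.2.* Let $H_j$ be the monic Hermite polynomial defined by
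$$H_j(u)e^{-nu^2/2}=(-1/n)^j\,\partial_u^je^{-nu^2/2}.$$
Then $H_j'=jH_{j-1}$, and $w=H_{2j+1}$ gives
$$D(t)=\sqrt{2\pi/n}\,(-1)^j(t/n)^{2j+1}e^{-t^2/(2n)}.$$
Thus $w\mapsto D$ maps the odd polynomials of degree less than $d$ bijectively onto the functions $P(t)e^{-t^2/(2n)}$, with $P$ odd of degree less than $d$.

Put $M=d/2-1$, and define $e_j>0$ by $\prod_{r=1}^M(1+x/r^2)=\sum_je_jx^j$. For $T>0$, let
$$w_0=\sum_{j=0}^Me_j(n/T)^{2j}H_{2j+1}.$$
The corresponding $D$ is a multiple of
$$t\,e^{-t^2/(2n)}\prod_{r=1}^M\Big(1-\frac{t^2}{r^2T^2}\Big),$$
and so vanishes at $T,2T,\dots,MT$.

As $T\to\infty$, the polynomial $s\mapsto w_0'(Ts/n)$ converges coefficientwise to $\sum_j(2j+1)e_js^{2j}$. This limit is positive on $\mathbb R$ and has degree $d-2$. We may therefore fix $T$ such that $w_0'>0$ on $\mathbb R$.

Take $g=1$, $Q(\lambda)=N\lambda^2$ and $v=T$. Theorem 3.1 requires $S_r=0$ for $1\le r<n/2$, and all these $r$ are at most $M$. As $N\to\infty$, the linear functionals $w\mapsto e^{Nr^2}S_r$ converge to the functionals $w\mapsto D(rT)$. The limits are linearly independent and vanish at $w_0$.

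Hence there are odd polynomials $w_N\to w_0$, of degree less than $d$, which satisfy all the equations $S_r=0$. For large $N$, the polynomial $w_N$ has degree $d-1$ and $w_N'>0$ on $\mathbb R$. Put $W(u)=\int_0^uw_N$. Theorem 3.1 applies, and $f_{Q,v}$ is log-concave for large $N$, as in the proof of Theorem 4.1. ∎
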